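# Short proofs of the linear kernels for Edge-Colorable Subgraph and Multi Strong Triadic Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grüttemeier, Komusiewicz and Morawietz proved that Maximum Edge-Colorable Subgraph with $c$ colors has a linear-time kernel with $4c\xi$ vertices, where $\xi$ is the edge-deletion distance to maximum degree $c-1$. We give a short proof from first principles, with the bound $2c\xi$. Its recoloring step is one direct construction with no case distinction. We also reprove their companion kernel for Multi Strong Triadic Closure, using one reduction rule and greedy coloring. No external result is used, not even Vizing's theorem.

## 1. Introduction

Graphs are finite and simple. The input graph $G$ has $n$ vertices and $m$ edges. An *edge coloring* gives adjacent edges different colors. Let $\xi_t$ be the least number of edges whose deletion from $G$ leaves maximum degree at most $t$. Both of the following problems take as input $G$ and integers $c\ge1$ and $k\ge0$.

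* **ECS** (Maximum Edge-Colorable Subgraph). Can we delete at most $k$ edges so that the rest has an edge coloring with $c$ colors?
* **Multi-STC** (Multi Strong Triadic Closure). Can we label at most $k$ edges *weak*, and give every other edge one of $c$ colors, so that any two adjacent edges of the same color lie in a common triangle of $G$?

We prove the main theorem of Grüttemeier, Komusiewicz and Morawietz [9, Theorem 1.1] and its Multi-STC counterpart [9, Theorem 1.3] in the following form.

**Theorem 1.** *Given an instance $(G,c,k)$ of ECS, one can compute in time $O(n+m)$ an induced subgraph $G'$ with at most $2c\,\xi_{c-1}$ vertices and $c^2\xi_{c-1}$ edges such that $(G',c,k)$ is an equivalent instance.*

**Theorem 2.** *Let $c\ge3$ and $t=\lfloor c/2\rfloor+1$. Given an instance $(G,c,k)$ of Multi-STC, one can compute in time $O(n+m)$ an induced subgraph $G'$ with at most $4(t+1)\xi_t$ vertices and $2(t+1)^2\xi_t$ edges such that $(G',c,k)$ is an equivalent instance.*

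Passing to a subgraph does not increase $\xi_t$, and $k$ can be capped at the number of remaining edges. So these are kernels. The bounds in [9] are $4c\,\xi_{c-1}$ vertices and $O(c^2\xi_{c-1})$ edges for ECS, and $O(c\,\xi_t)$ vertices and $O(c^2\xi_t)$ edges for Multi-STC. We do not treat the further results of [9] on component covers and lists.

### Previous proofs

The proof for ECS in [9] approximates a deletion set and keeps the vertices near it. For correctness it quotes Vizing's theorem [13] and a consequence of the fan equation.

The case $k=0$ was known earlier. Machado and de Figueiredo [11] used Vizing's recoloring procedure to show that the chromatic index is determined by the subgraph induced by the vertices of maximum degree and their neighbors. We use the same kind of subgraph. Galby, Lima, Paulusma and Ries [8] gave a short self-contained proof of that result and the corresponding size bound.

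For $\xi_{c-1}=0$, Theorem 1 is Vizing's theorem. Every proof therefore needs a coloring argument at least that strong, and this is the only difficulty. The short arguments known to me are of three kinds.

* **Fans.** The classical proof grows a maximal fan, deals with a repeated missing color, and examines where an alternating path ends. Diestel [4] arranges this as a contradiction between several shifted colorings. Kostochka [10] arranges it using an auxiliary digraph, whose in-degrees are bounded by recoloring arguments.
* **Counting.** The method of Ehrenfeucht, Faber and Kierstead [6], followed in [8], colors the edges at a vertex by an inner induction. It maintains an invariant with one exceptional neighbor, and each step has two cases and a counting argument.
* **Matchings.** Bondy and Murty [2] and Rabern [12] combine alternating paths with Hall's theorem.

### What is new

**For Theorem 1**, the new part is the proof of Lemma 3. Its statement is known [2, Lemma 17.3]. The two operations, shifting colors at a vertex and swapping colors on a path, are Vizing's. A digraph on the neighbors appears in [10], and tracing an alternating path backwards appears in [4].

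Our change is to *define the arcs by the alternating paths themselves*. Every in-degree is then at most one before any recoloring, so following the arcs leads straight to a path that can be swapped. The maximal fan, the repeated color and the cases on the end of the path all disappear. No inner induction, counting argument or matching theorem takes their place. I have not seen this arrangement elsewhere. The kernel also needs no approximate deletion set, which halves the vertex bound of [9].

**For Theorem 2**, the only previous proof I know is in [9]. It uses five reduction rules and twelve lemmas and propositions, treats odd and even $c$ separately, and rotates labels around cycles. We use one rule, which only counts vertices, and one lemma. The greedy technique in that lemma comes from degree-choosability [3, 7], which was applied to precolored edges in [5] and to graphs with few high-degree vertices in [1].

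## 2. The size bound

For an integer $t\ge0$, let $H$ be the set of vertices of degree greater than $t$, and let $K$ consist of $H$ and all neighbors of vertices in $H$. Both sets can be found in time $O(n+m)$.

For the analysis only, fix a set $D$ of $\xi_t$ edges such that $G-D$ has maximum degree at most $t$. Every vertex of $H$ is an end of an edge of $D$. So every vertex of $K$ is such an end, or is adjacent to one in $G-D$. Hence

$$|K|\le 2(t+1)\xi_t. \tag{1}$$

Counting the edges inside and outside $D$ separately, every subgraph $G'$ of $G$ satisfies

$$|E(G')|\le \xi_t+\tfrac t2\,|V(G')|. \tag{2}$$

## 3. Edge-Colorable Subgraph

A vertex *misses* a color if no edge at the vertex has that color. In an edge-colored graph, the spanning subgraph formed by two colors has paths and cycles as its components. A path may be a single vertex. Swapping the two colors on one component gives another edge coloring.

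**Lemma 3.** *Let $uv$ be an edge of a graph $F$. Suppose $F-uv$ has an edge coloring with $c$ colors in which $u$ and each of its neighbors in $F$ miss some color. Then $F$ has an edge coloring with $c$ colors.*

*Proof.* Let $u$ miss $\alpha$. For each neighbor $w$ of $u$, choose a color $\beta_w$ that $w$ misses. Let $P_w$ be the component of $w$ in the colors $\alpha$ and $\beta_w$. This is a path starting at $w$, and is just $w$ if $w$ misses $\alpha$. If $P_w$ contains $u$, then it ends at $u$ with an edge $xu$ of color $\beta_w$, because $u$ misses $\alpha$. We then draw an arc $w\to x$.

At most one arc enters any vertex $x$: the color of $xu$ determines the path, and $w$ is its other end. No arc enters $v$, since $vu$ is uncolored. Following arcs from $v$ therefore never repeats a vertex, and gives

$$v=v_0\to v_1\to\dots\to v_r=z \qquad (r\ge0),$$

where no arc leaves $z$. That is, $u\notin P_z$.

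Swap $\alpha$ and $\beta_z$ on $P_z$. Now $z$ misses $\alpha$, and no edge at $u$ has changed. Each $v_i$ with $i<r$ still misses $\beta_{v_i}$. Indeed, this color is not $\alpha$, since it appears at $u$. If it is $\beta_z$, then $P_{v_i}$ and $P_z$ are different components in the same two colors, since only the first contains $u$.

Finally, give $uv_i$ the color $\beta_{v_i}$ for each $i<r$, and give $uz$ the color $\alpha$. Each of these edges receives a color missed by its end other than $u$. At $u$, the colors of $uv_1,\dots,uv_r$ have moved to $uv_0,\dots,uv_{r-1}$, and the missing color $\alpha$ has been added. So this is an edge coloring of $F$. ∎

**Proof of Theorem 1.** Take $t=c-1$ and output $G'=G[K]$. By (1) and (2), it has at most $2c\,\xi_{c-1}$ vertices and at most $(1+c(c-1))\xi_{c-1}\le c^2\xi_{c-1}$ edges.

A solution for $G$ restricts to a solution for $G'$. Conversely, suppose $G'-W$ has an edge coloring with $c$ colors, where $W\subseteq E(G')$. Add the edges of $E(G)\setminus E(G')$ one at a time. Each has an end $u\notin K$. This vertex and all its neighbors have degree at most $c-1$ in $G$, so each of them misses a color, and Lemma 3 applies. Thus $G-W$ has an edge coloring with $c$ colors. ∎

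## 4. Multi Strong Triadic Closure

Let $c\ge3$ and $t=\lfloor c/2\rfloor+1$, so that $2(t-1)\le c$ and $t<c$. Take $H$ and $K$ as in Section 2. Call a component of $G-H$ *large* if more than half of its vertices lie outside $K$.

**Rule.** Delete from every large component its vertices outside $K$.

**Lemma 4.** *Let $A$ be a large component, and let some edges of $G$ outside $E(A)$ be given arbitrary colors from $\{1,\dots,c\}$. Then all edges of $A$ can be given colors from $\{1,\dots,c\}$ so that none shares its color with an adjacent edge of $G$.*

*Proof.* We may assume that $A$ has an edge. A color is *free* for an edge if no adjacent edge has it. An edge of $A$ is adjacent to at most $2(t-1)\le c$ edges of $G$. Hence:

> $(*)$ An edge of $A$ adjacent to $j$ uncolored edges has at least $j$ free colors.

For any edge $f$ of $A$, we can therefore color all other edges of $A$ greedily, in order of decreasing distance from $f$ in the line graph of $A$. At its turn, each edge is adjacent to an uncolored edge closer to $f$. It remains to choose $f$ so that we can finish.

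If some vertex of $A$ has degree at most $2$ in $G$, let $f$ be an edge of $A$ at that vertex. Then $f$ is adjacent to at most $t<c$ edges, so it has a free color at the end.

Otherwise, the vertices of $A$ outside $K$ have degree at least $3$ in $A$, because all their neighbors lie in $A$. They form a majority, and the other vertices have degree at least $1$ in $A$. So $A$ has average degree greater than $2$. Thus $A$ contains a cycle but is not itself a cycle. A shortest cycle $C$ of $A$ has no chord, so it does not span $A$. By connectivity, some edge $f$ of $A$ has exactly one end on $C$. List the edges of $C$ in cyclic order as $e_1,\dots,e_s$, where $e_1$ and $e_s$ are the two adjacent to $f$.

Color all edges of $A$ except $f$ as above, and then uncolor $C$. By $(*)$, $f$ has two free colors $\alpha$ and $\beta$. The edge $e_1$ is adjacent to the three uncolored edges $e_2,e_s,f$, so we can give it a free color other than $\alpha$ and $\beta$. Now color $e_2,\dots,e_s$ greedily in this order. This is possible by $(*)$, since each is adjacent to the next, and $e_s$ is adjacent to $f$. Among the edges adjacent to $f$, only $e_s$ can have received $\alpha$ or $\beta$. So one of these two colors is still free for $f$. ∎

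**Proof of Theorem 2.** Let $G'$ be the result of applying the rule once, which takes time $O(n+m)$. A vertex of $G'$ outside $K$ lies in a component of $G-H$ that is not large. Such a component has at least as many vertices inside $K$ as outside. Hence $|V(G')|\le2|K|\le4(t+1)\xi_t$ by (1). By (2), $G'$ has at most $(1+2t(t+1))\xi_t\le2(t+1)^2\xi_t$ edges.

A solution for $G$ restricts to a solution for $G'$, because $G'$ is an induced subgraph.

Conversely, take a solution for $G'$. A deleted vertex has no neighbor in $H$, so every deleted edge lies within a large component. Erase the labels of all edges within large components, and color these components one after another by Lemma 4, regarding weak edges as uncolored. Now every edge of $G$ is labeled, and no new edge is weak. If two adjacent edges have the same color, then neither was colored by Lemma 4. So both kept their colors from $G'$, and they lie in a common triangle. ∎

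For $c\in\{3,4\}$ we have $t=c-1$, so Theorem 2 gives the linear kernel for the parameter $\xi_{c-1}$ stated in [9]. For $c\le2$, take $t=c-1$ and output $G[K]$. This only discards components of $G$ with at most one edge, and (1) and (2) bound the size.
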